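\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\pd}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ms}{\mathbf{M}}
\newcommand{\mina}{\min\ms}
\newcommand{\cms}{\operatorname{comass}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\no}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Density of non-calibratable metrics]{Density of metrics with non-calibratable area-minimizers: the $C^2$ threshold}
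\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $[\Si]$ be a non-zero integral homology class of dimension $d\ge1$ and codimension $c\ge2$ on a closed connected orientable manifold. Let $\Om_{[\Si]}$ be the set of metrics in which no area-minimizer in $[\Si]$ is calibrated by a weakly closed measurable form. Liu proved that $\Om_{[\Si]}$ is open and non-empty, and De Lellis conjectured that it is dense. We show that the conjecture is true below $C^2$ and false from $C^2$ on.

For every such class, $\Om_{[\Si]}$ is dense in the $W^{2,p}$ topology for all $p<\infty$, hence in $C^{1,\alpha}$ for all $\alpha<1$. On the other hand, $\Om_{[\Si]}$ is not dense in $C^2$, and so not in $C^\infty$, whenever $[\Si]$ is non-torsion and is represented by an immersion. This covers all non-torsion classes if $c=2$ or $d\le6$, and all non-torsion classes in a subgroup of finite index in general. We also show that the Fubini-Study metric is a smooth limit of interior points of the complement of $\Om_{[\Si]}$.
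\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
By Federer and Fleming \cite{FF}, every integral homology class on a closed Riemannian manifold contains an integral current of least area. The usual way to recognize such a current is to exhibit a calibration \cite{HL}. For hypersurfaces in orientable manifolds a calibration always exists, provided measurable forms are allowed \cite{HF2}.

In higher codimension a multiple of a minimizer need not be minimizing, and then no calibration exists. Examples go back to L.~C.~Young \cite{LY}, Federer \cite[5.11]{HF2}, Morgan \cite{FM} and White \cite{BW}. Liu showed that this happens in every class. Write $\Om_{[\Si]}$ for the set of smooth metrics in which no area-minimizing integral current in $[\Si]$ is calibrated by a real flat cochain. For a non-zero class of positive dimension and codimension at least two on an orientable manifold, $\Om_{[\Si]}$ is open and non-empty (\cite[Theorem 1.1]{ZL1}; see also \cite[Theorem 4]{ZL2}). The remarks following Theorem 1.1 of \cite{ZL1} record De Lellis's conjecture that the answer to the following question is yes.

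\textbf{Is $\Om_{[\Si]}$ dense in the space of Riemannian metrics?}

The answer depends on the topology. Our first theorem proves the conjecture just below $C^2$, with no assumption on the class or on the singularities of its minimizers.

\begin{thm}\label{dense}
Assume that
\begin{itemize}
\item $M^{d+c}$ is a closed connected smooth manifold, not necessarily orientable, with $d\ge1$ and $c\ge2$,
\item $[\Si]\in H_d(M,\Z)$ is non-zero.
\end{itemize}
Then for every smooth metric $g$ there are metrics $g_j\in\Om_{[\Si]}$, conformal to $g$, such that
\begin{itemize}
\item the sequence $g_j$ is bounded in $C^2$,
\item $g_j\to g$ in $W^{2,p}$ for every $p<\infty$, and hence in $C^{1,\alpha}$ for every $\alpha<1$.
\end{itemize}
\end{thm}

\begin{cor}\label{generic}
Consider the space of $C^0$ metrics, of $C^1$ metrics, or of $W^{2,p}$ metrics on $M$, with $\dim M<p<\infty$. For a residual set of metrics, no non-zero integral cycle of any dimension $1\le d\le\dim M-2$ is calibrated.
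\end{cor}

The bound in $C^2$ cannot be improved to convergence in $C^2$.

\begin{thm}\label{notdense}
With the assumptions of Theorem \ref{dense}, suppose in addition that
\begin{itemize}
\item $[\Si]$ is not a torsion class,
\item $[\Si]$ is represented by an embedding of a closed oriented manifold, or $c\ge3$ and $[\Si]$ is represented by an immersion of one.
\end{itemize}
Then there is a non-empty $C^2$-open set of smooth metrics in each of which $[\Si]$ contains a calibrated immersed submanifold. In particular, $\Om_{[\Si]}$ is not dense in the $C^k$ topology for any $2\le k\le\infty$.
\end{thm}

Thus the conjecture fails in the smooth topology in every dimension $d\ge1$ and every codimension $c\ge2$. Torsion classes must be excluded, since for a non-zero torsion class $\Om_{[\Si]}$ contains all metrics. Together with Thom's theorems, the two results locate the threshold exactly.

\begin{cor}\label{sharp}
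With the assumptions of Theorem \ref{dense}, let $M$ be orientable. There is a subgroup of finite index in $H_d(M,\Z)$, equal to $H_d(M,\Z)$ if $c=2$ or $d\le6$, such that for each non-torsion class $[\Si]$ in it, each integer $k\ge0$ and each $\alpha\in[0,1]$,
\[
\Om_{[\Si]}\text{ is dense in the }C^{k,\alpha}\text{ topology}\iff k+\alpha<2.
\]
\end{cor}

\begin{rem}
Theorem \ref{notdense} applies to some classes whose minimizers are singular in every metric. For example, the generators of $H_7(\mathrm{Sp}(2),\Z)$ are represented by immersions \cite{CG} but not by embeddings \cite{BHK}.
\end{rem}

\begin{rem}
We do not decide whether $\Om_{[\Si]}$ can be $C^2$-dense for a non-torsion class with no immersed representative. On orientable manifolds such classes occur only when $d\ge7$ and $c\ge3$. Theorem \ref{dense} applies to them, and Theorem \ref{notdense} applies to suitable multiples of them.
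\end{rem}

By \cite[Theorem 1.2]{ZL1}, the Fubini-Study metric lies in the closure of $\Om_{[\Si]}$. The open sets that contradict the conjecture accumulate there too.

\begin{thm}\label{classical}
Let $N$ be a closed connected embedded submanifold of $(M,g)$, of dimension $d\ge1$ and codimension $c\ge2$, that is calibrated by a flat cochain. Let $[\Si]$ be a non-zero multiple of $[N]$. Then $g$ is a $C^\infty$ limit of metrics conformal to $g$ that lie in the $C^2$-interior of the complement of $\Om_{[\Si]}$.
\end{thm}

\begin{rem}
Taking $N$ to be a linear subspace covers all non-zero classes of positive dimension and codimension on $\mathbb{CP}^n$. The theorem applies equally to smooth special Lagrangian, associative, coassociative and Cayley submanifolds.
\end{rem}

\subsection{Sketch of proof}
For Theorem \ref{dense}, take a minimizer $T$ and a circle in its regular part. Around this circle, at distance about $\delta$, wind a connected $q$-sheeted cable, with $q$ larger than the multiplicity of $T$. Then raise the area element by about $\Lambda\delta^2$ away from the cable. A real cycle can spread itself evenly over the $q$ sheets at a cost $O(\delta^2)$. An integral cycle has to jump between sheets, at a cost of order at least $\sqrt\Lambda\,\delta^2$. A large fixed $\Lambda$ therefore opens a gap, while the perturbation stays bounded in $C^2$.

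For Theorem \ref{notdense}, we make an immersed representative minimal. For every nearby metric and every nearby minimal immersion we construct a closed form whose comass exceeds $1$ only quadratically, with a uniform constant. One conformal factor then absorbs the excess for all these metrics at once. It also makes the immersion strictly stable, so that the implicit function theorem supplies the nearby minimal immersions. Theorem \ref{classical} follows by taking a convex combination with the given calibration.

The use of conformal factors to make a given submanifold calibrated in one metric is taken from Zhang \cite{YZ}. Near self-intersections we use Lawlor's vanishing calibrations \cite{GL}, which Liu \cite{ZL3} adapted to Riemannian metrics to show that transverse intersections of minimizers persist. Related stability phenomena are known for hyperbolic minimizing orbits of Lagrangians \cite{CI}, for strongly stable minimal submanifolds \cite{TW}, and for calibrated Diophantine foliations of tori \cite{HN}.

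\section{Basic Notations}
Throughout, $M$, $d$ and $c$ are as in Theorem \ref{dense}. Metrics are smooth except in Corollary \ref{generic}. The letters $C$ and $a$ denote large and small positive constants, which may change from line to line.

\subsection{Currents and mass}
We follow \cite{HF}. Let $\mina_\Z^g([\Si])$ be the least mass of an integral cycle in $[\Si]$, and $\mina_\R^g([\Si])$ the least mass of a real flat cycle in the corresponding real class. If $\lambda^{-2}g\le g'\le\lambda^2g$, then masses in $g$ and $g'$ differ by a factor of at most $\lambda^d$. So both quantities are continuous in $g$ for the $C^0$ topology.

For a positive function $f$ we write
\[
g^f=f^{2/d}g,\qquad\text{so that}\qquad \ms_{g^f}(T)=\int f\,d\no{T}_g .
\]

We use the regularity theorem of Almgren \cite{FA,DS}. Outside a closed set of dimension at most $d-2$, which is empty if $d=1$, an area-minimizing integral cycle is a smooth embedded minimal submanifold with locally constant multiplicity.

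\subsection{Calibrations and flat forms}
A \emph{flat form} is a bounded measurable form whose distributional exterior derivative is bounded. Flat forms are the same as real flat cochains \cite[4.1.19]{HF}. If a flat form is continuous on an open set that carries the mass of an integral current, then its value on that current is the usual integral, as one sees by mollifying.

We regard $\cms_g\phi$ as a function on $M$. It is at most the Euclidean norm $|\phi|_g$, and $\cms_{g^f}\phi=f^{-1}\cms_g\phi$ for $d$-forms. A closed flat form $\phi$ \emph{calibrates} $T$ if $\cms_g\phi\le1$ almost everywhere and $\phi(T)=\ms_g(T)$. A calibrated cycle minimizes mass in its real homology class. Hence
\begin{equation}\label{gap}
\mina_\R^g([\Si])<\mina_\Z^g([\Si])\implies g\in\Om_{[\Si]}.
\end{equation}

\subsection{Immersions and weights}\label{weights}
Let $N$ be a closed connected oriented $d$-manifold and $\iota:N\to M$ a self-transverse immersion. Write $X=\iota(N)$, and let $Z\subset X$ be the set of multiple points. Every point of $X$ is the center of an \emph{adapted chart}
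\[
(y_0,\dots,y_k,z)\in(\R^c)^{k+1}\times\R^{d-kc},
\]
in which $X$ is the union of the \emph{sheets} $\{y_j=0\}$. Our charts always extend to a neighborhood of their closures.

If $\iota'$ is $C^2$-close to $\iota$, its sheets are graphs $y_j=u_j$, where $u_j$ is a $C^2$-small function of the other coordinates. Replacing $y_j$ by $y_j'=y_j-u_j$ gives a chart adapted to $\iota'$ that is $C^2$-close to the original one. We write $X'$ and $Z'$ for the image and the multiple points of $\iota'$.

Fix a finite partition of unity $\{\theta_\infty,\theta_\beta\}$ on $M$, with $\theta_\infty$ supported off $X$ and each $\theta_\beta$ supported in an adapted chart. Define
\[
w_{\iota'}=\theta_\infty+\sum_\beta\theta_\beta\prod_j|y_j'|^2,
\]
each product being taken in the chart of $\theta_\beta$. This function is smooth and non-negative, its zero set is $X'$, and $w_{\iota'}\to w_\iota$ in $C^2$ as $\iota'\to\iota$ in $C^2$. Away from $Z'$ at most one factor of each product is small. So for every $r>0$ there is $a(r)>0$, independent of $\iota'$, with
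\begin{equation}\label{wlow}
w_{\iota'}\ge a(r)\dist(\cdot,X')^2\quad\text{where }\dist(\cdot,Z')\ge r.
\end{equation}
For embeddings this holds on all of $M$.

\begin{defn}
A \emph{minimal pair} $(g,\iota)$ consists of a metric $g$ and a self-transverse immersion $\iota:N\to M$ that is minimal in $g$. Nearness and convergence of minimal pairs refer to the $C^2$ topology in both entries. We say $\iota$ has \emph{orthogonal crossings} if the normal spaces of distinct sheets through a point are mutually orthogonal.
\end{defn}

\section{Lemmas About Calibrations}
The lemmas of this section are used for Theorems \ref{notdense} and \ref{classical}. The proof of Theorem \ref{dense} does not depend on them.

\subsection{Extension of closed forms}
\begin{lem}\label{ext}
Suppose $\iota_*[N]$ is non-torsion, and let $U$ be an open neighborhood of $X$. There are a neighborhood $U'\subset U$ of $X$ and a constant $C$ with the following property. Every closed flat $d$-form $\phi$ on $U$ agrees on $U'$ with a closed flat form $\mathcal E(\phi)$ on $M$ such that $\no{\mathcal E(\phi)}_\infty\le C\no{\phi}_\infty$.
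\end{lem}
\begin{proof}
Since $c\ge2$, the set $Z$ has dimension at most $d-2$, and $X\setminus Z$ is a connected oriented $d$-manifold. So $\R=H_c^d(X\setminus Z,\R)$ maps onto the \v Cech group $\check H^d(X,\R)$. Choose a smooth closed form $\Phi$ on $M$ with $\int_N\iota^*\Phi\ne0$. Its class spans $\check H^d(X,\R)$.

Shrink $U$ so that $H^d(U,\R)$ is finite-dimensional. By continuity of \v Cech cohomology, $X$ has a compact smooth neighborhood $P\subset U$ such that the image of $H^d(U,\R)\to H^d(P,\R)$ is spanned by $\Phi$. Flat forms compute the real cohomology of $P$ \cite[Chapters VII and IX]{HW}. Therefore $\phi|_P=\lambda\Phi+d\eta$ with $\lambda\in\R$ and $\eta$ flat.

The bounded operator $(\lambda,\eta)\mapsto\lambda\Phi+d\eta$ has range of finite codimension in the Banach space of closed flat $d$-forms on $P$, so its range is closed. By the open mapping theorem we may take $|\lambda|+\no{\eta}_\infty+\no{d\eta}_\infty\le C\no{\phi}_\infty$. Set $\mathcal E(\phi)=\lambda\Phi+d(\theta\eta)$, where $\theta$ is a fixed cutoff supported in the interior of $P$ and equal to $1$ on a neighborhood $U'$ of $X$.
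\end{proof}

\subsection{Fermi coordinates}
Let minimal pairs $(\ga,\iota')$ tend to $(g,\iota)$. Orthogonal projection followed by polar decomposition gives an isometry between the two normal bundles that tends to the identity in $C^1$. We use it to transfer local orthonormal normal frames $n_1,\dots,n_c$. Since the Christoffel symbols converge in $C^1$, the Fermi maps
\[
(x,y)\mapsto\exp^\ga_{\iota'(x)}(y^bn_b)
\]
converge in $C^1$. In particular, over a compact piece of a sheet they are embeddings on a tube whose radius does not depend on the pair.

Write $\pi(x,y)=x$ and $s=|y|$, and let $\vol_\ga$ be the volume form that $(\ga,\iota')$ induces on $N$. For a simple $d$-vector $\xi$ at $(x,y)$ put
\[
D_\ga(\xi)=|\xi|_\ga-\pi^*\vol_\ga(\xi).
\]
We compare $D_\ga$ with $D_g$ by identifying points that have the same Fermi coordinates. If $|\xi|_g=1$, put $E(\xi)=s^2+|\xi-\xi_0|_g^2$, where $\xi_0$ is the $g$-unit positive multiple of $\pd_{x^1}\wedge\dots\wedge\pd_{x^d}$. We work in finitely many oriented charts with fixed frames.

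\begin{lem}\label{fermi}
On a sufficiently thin tube the following hold, with constants independent of the minimal pair $(\ga,\iota')$ near $(g,\iota)$.
\begin{enumerate}
\item If $s>0$, $u\in\R$ and $\beta\in\Lambda^{d-1}T_x^*N$, then
\[
|u\,\pi^*\vol_\ga+ds\wedge\pi^*\beta|_\ga^2\le(1+Cs^2)u^2+(1+Cs)|\beta|_\ga^2.
\]
\item On $g$-unit simple vectors, $D_g\ge aE-Cs^2$ and $|D_\ga-D_g|\le o(1)E$, where $o(1)\to0$ uniformly as $(\ga,\iota')\to(g,\iota)$.
\end{enumerate}
\end{lem}
\begin{proof}
Call an expression \emph{quadratic} in some variables if it is a sum of products of two of them, with bounded coefficient functions that converge uniformly as $(\ga,\iota')\to(g,\iota)$.

The coordinate vectors at $(x,y)$ are the values at time $1$ of Jacobi fields along $t\mapsto(x,ty)$. In a parallel frame a Jacobi field satisfies
\[
J(1)=J(0)+J'(0)-\int_0^1(1-t)R(J,y)y\,dt.
\]
The curvature tensors converge uniformly. Hence, up to terms quadratic in $y$,
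\begin{equation}\label{jac}
\pd_{x^i}=e_i-A_ye_i+y^b\nabla_i^\perp n_b,\qquad \pd_{y^b}=n_b.
\end{equation}
Here $e_i$ is $\pd_{x^i}$ at $(x,0)$, and $A_y$ is the shape operator, which has trace zero. The shape operators and normal connections also converge uniformly.

By (\ref{jac}), $d\pi$ is the tangential projection followed by $I+A_y$, up to $O(s^2)$. So $|\pi^*\vol_\ga|=1+O(s^2)$ and $|\pi^*\beta|\le(1+Cs)|\beta|$. By the Gauss lemma, $ds$ is a unit covector orthogonal to every covector pulled back by $\pi$. This proves (1).

For (2), first let $\xi$ be near $\xi_0$. Up to a bounded positive factor, $\xi=\bigwedge_i(\pd_{x^i}+P_i^b\pd_{y^b})$ with $P$ small. By (\ref{jac}), the Gram matrix of these vectors is
\[
\langle e_i,e_j\rangle-2\langle A_ye_i,e_j\rangle+Q_{ij},\qquad Q_{ij}=P_i^bP_j^b+O(s^2+s|P|),
\]
with $Q$ quadratic in $(y,P)$. Expand the square root of its determinant. The constant term is $\pi^*\vol_\ga(\xi)$, and the linear term vanishes because $\tr A_y=0$. So $D_\ga(\xi)$ is quadratic in $(y,P)$ and is at least $a|P|^2-Cs^2$. Both estimates follow.

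If $\xi$ is bounded away from $\xi_0$, then $E$ is bounded below. The estimates then follow from the uniform convergence of the metrics and the identity $D_g(\xi)=\frac12|\xi-\xi_0|^2$ at $y=0$.
\end{proof}

\subsection{A criterion for persistence}
\begin{lem}\label{crit}
Let $(g,\iota)$ be a minimal pair and $K>0$. Assume that
\begin{enumerate}
\item[(i)] the second variation of area of $\iota$ in the metric $g_K=g^{1+Kw_\iota}$ is positive definite on normal fields,
\item[(ii)] for every minimal pair $(\ga,\iota')$ near $(g,\iota)$ there is a closed flat $d$-form $\phi$ on $M$ with
\[
\phi(\iota'_\#N)=\int_N\vol_\ga,\qquad\cms_\ga\phi\le1+Kw_{\iota'}\quad\text{a.e.}
\]
\end{enumerate}
Then in every metric $g'$ sufficiently $C^2$-close to $g_K$, some immersion near $\iota$ is calibrated.
\end{lem}
\begin{proof}
Both $w_\iota$ and $dw_\iota$ vanish on $X$, so $\iota$ is minimal in $g_K$. Write nearby immersions as $\exp^g(v)$, with $v$ a section of the normal bundle of $\iota$. Minimality in $g'$ is a quasilinear elliptic system
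\[
\mathcal A_{g'}(x,v,\nabla v)\nabla^2v+\mathcal B_{g'}(x,v,\nabla v)=0,
\]
whose coefficients involve $g'$ and its first derivatives only. For $p>d$, the left side is a $C^1$ map of $(g',v)\in C^2\times W^{2,p}$ into $L^p$ near $(g_K,0)$. Its derivative in $v$ at that point is the Jacobi operator, which is invertible by (i).

The implicit function theorem gives solutions $v$ that tend to $0$ in $W^{2,p}\subset C^{1,\alpha}$, with $\alpha=1-d/p$, as $g'\to g_K$ in $C^2$. The coefficients evaluated along $v$ then converge in $C^{0,\alpha}$, and $\mathcal B_{g'}(x,v,\nabla v)$ tends to $0$ in that norm. By Schauder theory, $v\to0$ in $C^{2,\alpha}$, and $v$ is smooth when $g'$ is.

Put $\iota'=\exp^g(v)$ and define $\ga$ by $g'=\ga^{1+Kw_{\iota'}}$. Since $w_{\iota'}$ and $dw_{\iota'}$ vanish on $X'$, the pair $(\ga,\iota')$ is minimal. It tends to $(g,\iota)$. The form given by (ii) has comass at most $1$ in $g'$. As $g'=\ga$ on $X'$, it calibrates $\iota'_\#N$.
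\end{proof}

\subsection{Making an immersion minimal}
\begin{lem}\label{minimal}
Every self-transverse immersion $\iota$ is minimal, with orthogonal crossings, in some metric.
\end{lem}
\begin{proof}
Orthogonality of the conormal spaces is a linear condition on the dual metric, and it holds for the Euclidean metric of an adapted chart. A partition of unity therefore gives a metric $g$ with orthogonal crossings.

Regard the mean curvature as a conormal field on $N$. By a partition of unity on $N$, it suffices to prove the following. In an adapted chart that is a product of balls, we can change the mean curvature of the sheet $\{y_0=0\}$ by any compactly supported conormal field, without changing any normal space or the mean curvature of any other sheet.

Let $\mathcal D$ be the distribution of $c$-planes that equals the normal bundle along $\{y_0=0\}$ and is invariant under translations in $y_0$. Since the crossings are orthogonal, $\mathcal D$ is tangent to every other sheet. Given a function $u$ compactly supported in the chart and vanishing on $\{y_0=0\}$, put
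\[
\tilde g=e^{2u/d}\big(g|_{\mathcal D^\perp}+e^{-2u/c}g|_{\mathcal D}\big).
\]
The tangent plane of each sheet either equals $\mathcal D^\perp$ or contains $\mathcal D$. So no normal space changes.

Consider the function $F(\xi)=|\xi|_{\tilde g}/|\xi|_g$ on the Grassmann bundle of $d$-planes. The summands $\Lambda^j\mathcal D\otimes\Lambda^{d-j}\mathcal D^\perp$ are orthogonal in both metrics, and on each of them the two metrics are proportional. Hence the derivative of $F$ along the fibres vanishes at every plane that lies in one summand.

On the subbundle of planes containing $\mathcal D$ we have $F=1$, and therefore $dF=0$ there. So the first variation of the other sheets is unchanged. On the section $\mathcal D^\perp$ we have $F=e^u$. So the first variation of $\{y_0=0\}$ in a normal direction $v$ changes by $\int du(v)$. The conormal field $du$ can be prescribed freely.
\end{proof}

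\subsection{A vanishing profile}
The next lemma gives a solution of Lawlor's differential inequality for a $c$-plane \cite{GL}, with room to spare; compare \cite{ZL3}. Put $\kappa=11/10$.

\begin{lem}\label{profile}
Let $c\ge3$. There are $t_0,a_0\in(0,1)$ and a smooth even function $h:\R\to[0,1]$, with $h(0)=1$ and $h=0$ on $[t_0,\infty)$, such that the functions
\[
G=h^c,\qquad h_1=G-\frac{t}{c}G',\qquad h_2=\frac1cG'
\]
satisfy $(h_1^2+\kappa h_2^2)^{1/2}\le1-a_0\min\{t,1\}^2$ for $t\ge0$.
\end{lem}
\begin{proof}
For $G=1-\kappa t^2$ and $\kappa t^2\le1$ we have
\begin{align*}
h_1^2+\kappa h_2^2&=1-\frac{\kappa t^2}{c^2}\big(2c(c-2)-\kappa t^2(c-2)^2-4\kappa^2\big)\\
&\le1-\frac{\kappa t^2}{c^2}(c^2-4-4\kappa^2),
\end{align*}
and $4+4\kappa^2=8.84<c^2$.

To round off the corner, take $G=\Theta(1-\kappa t^2)$. Here $\Theta(v)=v$ for $v\ge\e$, $\Theta(v)=0$ for $v\le-\e$, $0\le\Theta'\le1$, and $\Theta(v)=e^{-1/(v+\e)}$ just above $-\e$, so that $\Theta^{1/c}$ is smooth. Where $|1-\kappa t^2|\le\e$ we get
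\[
h_1^2+\kappa h_2^2\le\frac{4+4\kappa^2}{c^2}+O(\e).
\]
For small $\e$ this is less than $1$, and $t_0=\sqrt{(1+\e)/\kappa}<1$.
\end{proof}

\section{Proof of Theorem \ref{dense} and Corollary \ref{generic}}
Fix $g$. Distances and mass measures in this section refer to $g$.

\subsection{Choice of a minimizer and a cable}
The area-minimizers in $[\Si]$ form a compact set in the flat topology, and those supported in a given closed set form a closed subset. By Zorn's lemma, there is a closed set $F$ that is minimal among the closed sets containing the support of a minimizer. Thus
\begin{equation}\label{minsupp}
\text{every minimizer supported in }F\text{ has support equal to }F.
\end{equation}
Let $T$ be such a minimizer. It is non-zero because $[\Si]\ne0$.

Choose an open subset $L\cong S^1\times B$ of the regular part of $T$, with compact closure in the regular part. Its coordinates are $\theta\in S^1=\R/\Z$ and $z\in B=\{|z|<4\}\subset\R^{d-1}$. If $d\ge2$, we take $L$ inside a regular disc. If $d=1$, we take a component of $F$, and $z=0$ throughout. Near $L$ we have $T=mL$ for an integer $m$.

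For small $\rho_0$, the set $V=\{\dist(\cdot,F)<\rho_0\}$ contains the Fermi tube $\{(\theta,z,y):|y|<\rho_0\}$ over $L$, and $\dist(\cdot,F)=|y|$ in this tube. The part of the tube over a compact subset of $L$ is then relatively closed in $V$. If $d=1$ and $M$ is non-orientable, the normal frame may close up only up to a reflection. In that case $S^1\times\R^c$ below means the corresponding flat bundle, and the argument is unchanged.

Fix an integer $q>\ms_g(T)/\ms_g(L)$. Choose a smooth section $\sigma$ of $S^1\times\R^c$ over the $q$-fold cover $\R/q\Z$, such that $\theta\mapsto(\theta\bmod1,\sigma(\theta))$ is an embedding. A generic section works because $c\ge2$; in the untwisted case one can take $\sigma(\theta)=e^{2\pi i\theta/q}\in\R^2$. Call the image $\Gamma$. Let $W:S^1\times\R^c\to[0,1]$ be smooth, with zero set $\Gamma$, and equal to $1$ outside a compact set.

\begin{lem}\label{jump}
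There is $b_0>0$ such that every integral $1$-cycle in $S^1\times\R^c$ whose degree over $S^1$ is not divisible by $q$ satisfies $\int W\,d\ell\ge b_0$. Here $d\ell$ is its length measure in the flat metric.
\end{lem}
\begin{proof}
The cycle is a sum of closed Lipschitz curves whose length measures add up to $d\ell$ \cite[4.2.25]{HF}. One of them has degree not divisible by $q$, and hence length at least $1$. Choose $r\in(0,1)$ so that the $2r$-neighborhood of $\Gamma$ is tubular. Every loop in this neighborhood has degree divisible by $q$, so our curve is not contained in it. It therefore has an arc of length $r$ at distance at least $r$ from $\Gamma$, where $W$ is bounded below.
\end{proof}

\subsection{An excess inequality}
Fix cutoffs $\chi(z),\psi(z)$ with values in $[0,1]$. We take $\chi=1$ on $\{|z|\le1\}$ with support in $\{|z|<2\}$, and $\psi=1$ on $\{|z|\le2\}$ with support in $\{|z|<3\}$. For a $d$-plane $\xi$ in the tube, let $\nabla_\xi$ denote the gradient along $\xi$, and define its tilt $e$ by
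\[
e(\xi)^2=\sum_b|\nabla_\xi y^b|^2.
\]
Integrals over $\{|z|<r\}$ are taken over the corresponding part of the tube.

\begin{lem}\label{excess}
There are $a,C_0>0$ such that every integral cycle $S\in[\Si]$ supported in $V$ satisfies
\[
\ms_g(S)+C_0\int_{|z|<2}|y|^2\,d\no S\ge\ms_g(T)+a\int_{|z|<1}e^2\,d\no S.
\]
\end{lem}
\begin{proof}
The vector field $Y=-\chi^2\nabla(|y|^2/2)$ extends by zero to $V$. Its flow in the tube is $\Phi_t(\theta,z,y)=(\theta,z,\exp(-t\chi^2)y)$, for $t\ge0$. We have
\[
\operatorname{div}_\xi Y=-\chi^2\big(e^2+y^b\tr_\xi\nabla^2y^b\big)-2\chi\, y^b\langle\nabla_\xi\chi,\nabla_\xi y^b\rangle.
\]
Since $L$ is minimal, the smooth function $\tr_\xi\nabla^2y^b$ vanishes on the tangent planes of $L$. So it is $O(|y|+e)$, and Young's inequality gives
\[
\operatorname{div}_\xi Y\le-\tfrac12\chi^2e^2+C|y|^2\mathbf 1_{|z|<2}.
\]
Integrate this along the flow for $0\le t\le1$. The function $|y|$ does not increase. On $\{|z|<1\}$ the tilt changes by a bounded factor, because $\Phi_t^*dy=\exp(-t)\,dy$ there and $\Phi_t$ is uniformly bi-Lipschitz. As $e$ and $|y|$ are bounded, the Jacobian of $\Phi_1$ on $\xi$ is at most
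\[
1-ae^2\mathbf 1_{|z|<1}+C_0|y|^2\mathbf 1_{|z|<2}.
\]
Finally $(\Phi_1)_\#S\in[\Si]$, so its mass is at least $\ms_g(T)$.
\end{proof}

\subsection{New metric}
Let $w:M\to[0,1]$ be smooth with zero set $F$. Let $\eta:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. For $\Lambda\ge1$ and $0<\delta\le\rho<\min\{1,\rho_0/2\}$ define
\begin{equation}\label{f}
f=1+\rho w+\eta\Big(\frac{|y|}\rho\Big)\Big(C_0\psi(z)|y|^2+\Lambda\delta^2\chi(z)W\Big(\theta,\frac y\delta\Big)\Big),
\end{equation}
with the last term extended by zero outside the tube.

\begin{lem}\label{bounds}
There are $C_1,a_1>0$, independent of $\Lambda$, $\rho$ and $\delta$, such that for fixed $\Lambda,\rho$ and all sufficiently small $\delta$,
\begin{align}
\mina_\R^{g^f}([\Si])&\le\ms_g(T)+C_1\delta^2,\label{upper}\\
\mina_\Z^{g^f}([\Si])&\ge\ms_g(T)+a_1\sqrt\Lambda\,\delta^2.\label{lower}
\end{align}
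\end{lem}
\begin{proof}
\emph{The real competitor.} Let $L_\delta$ be the current parametrized by
\[
\R/q\Z\times B\ni(\theta,z)\mapsto(\theta,z,\delta\psi(z)\sigma(\theta)).
\]
This is a compactly supported variation of the $q$-fold cover of the minimal submanifold $L$. So $L_\delta-qL$ is a boundary, and $\ms_g(L_\delta)\le q\ms_g(L)+C\delta^2$. The real cycle
\[
(T-mL)+\frac mqL_\delta
\]
is therefore homologous to $T$ and has $g$-mass at most $\ms_g(T)+C\delta^2$.

On the support of $T-mL$ we have $f=1$. On $L_\delta$ the term containing $\Lambda$ vanishes, because $\psi=1$ on the support of $\chi$. Also $w\le C|y|^2$ there, since $w$ is smooth, non-negative and zero on $L$. Hence $f\le1+C\delta^2$ on $L_\delta$, and (\ref{upper}) follows.

\emph{Location of the integral minimizers.} Let $S_\delta$ be area-minimizing in $[\Si]$ for $g^f$. As $\delta\to0$, the function $f$ converges uniformly to a function $f_0\ge1$ that equals $1$ exactly on $F$. So the minimizers for $g^{f_0}$ are the minimizers for $g$ that are supported in $F$. By compactness and continuity of the minimal mass, every sequence $S_\delta$ with $\delta\to0$ has a subsequence converging to such a minimizer $T'$.

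The metrics $g^f$ are uniformly equivalent to $g$ and bounded in $C^2$. The monotonicity formula thus gives a uniform lower bound for the mass of $S_\delta$ in balls of a fixed small radius centered on its support. The total masses converge, so the mass measures converge to that of $T'$. It follows that $S_\delta$ is supported in $\{\dist(\cdot,F)<\rho\}$ for small $\delta$.

By the constancy theorem, the part of $S_\delta$ in the tube projects to $m_\delta L$ for an integer $m_\delta$, and $T'=m'L$ in the tube. Along the subsequence, $m_\delta=m'$ eventually. Now $m'\ne0$ by (\ref{minsupp}), and $|m'|\le\ms_g(T)/\ms_g(L)<q$. Hence $q$ does not divide $m_\delta$ for any small $\delta$.

\emph{The cost of jumping.} In the tube we have $\eta=1$ on the support of $S_\delta$. Lemma \ref{excess} gives
\begin{equation}\label{energy}
\ms_{g^f}(S_\delta)\ge\ms_g(T)+\int_{|z|<1}\big(ae^2+\Lambda\delta^2W(\theta,y/\delta)\big)\,d\no{S_\delta}.
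\end{equation}
Slice $S_\delta$ by $z$; if $d=1$, the slice is the part of $S_\delta$ in the tube. Slicing commutes with the projection to $L$. So almost every slice is an integral $1$-cycle in $S^1\times\R^c$ of degree $\pm m_\delta$. Its unit tangent $v$ lies in the tangent plane of $S_\delta$, and therefore $|dy(v)|\le e$ and $|d\theta(v)|\le C$.

Put $\bar y=y/\delta$. We apply the inequality of arithmetic and geometric means, as in Modica and Mortola \cite{MM}. Since $W\le1\le\Lambda$,
\[
ae^2+\Lambda\delta^2W\ge\delta^2\big(a|d\bar y(v)|^2+\Lambda W\big)\ge a'\sqrt\Lambda\,\delta^2\,W\big(|d\bar y(v)|+|d\theta(v)|\big),
\]
with $a'>0$ independent of $\Lambda,\rho,\delta$. Apply Lemma \ref{jump} to the slice in the coordinates $(\theta,\bar y)$. The integral of the left side over the slice is then at least $a'b_0\sqrt\Lambda\,\delta^2$. Integrating over $|z|<1$ and using the coarea inequality in (\ref{energy}) gives (\ref{lower}).
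\end{proof}

\subsection{Proof of Theorem \ref{dense}}
Fix $\Lambda\ge1$ with $a_1\sqrt\Lambda>C_1$. Take $\rho_j\to0$, and then $\delta_j\le\rho_j$ so small that Lemma \ref{bounds} applies. Let $f_j$ be the resulting functions (\ref{f}). By (\ref{gap}), $g_j=g^{f_j}$ lies in $\Om_{[\Si]}$.

The term $\rho_jw$ tends to $0$ smoothly. The last term of (\ref{f}) is bounded in $C^2$, because $\delta_j\le\rho_j$, and it is supported in a set of volume $O(\rho_j^c)$. So $g_j$ is bounded in $C^2$ and tends to $g$ in $W^{2,p}$ for every $p<\infty$. The Sobolev embedding gives convergence in $C^{1,\alpha}$.\qed

\subsection{Proof of Corollary \ref{generic}}
Each of these spaces is a Baire space in which the smooth metrics are dense. For a non-zero class, the condition $\mina_\R^g([\Si])<\mina_\Z^g([\Si])$ is open by $C^0$-continuity, and it is dense by the proof above. There are countably many classes, so on a residual set it holds for all non-zero classes of the stated dimensions. A non-zero calibrated integral cycle would represent a non-zero class for which it fails.\qed

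\section{Proof of Theorem \ref{notdense} and Corollary \ref{sharp}}
Perturb the given representative to be self-transverse. Since $c\ge2$, we can join its components by oriented connected sums along arcs that meet its image only at their endpoints. So $[\Si]=\iota_*[N]$ with $N$ connected and $\iota$ self-transverse, and $\iota$ is an embedding if $c=2$. Lemma \ref{minimal} gives a metric $g$ such that $(g,\iota)$ is a minimal pair with orthogonal crossings. We verify the two hypotheses of Lemma \ref{crit} for large $K$.

\subsection{Forms with uniformly controlled comass}
\begin{lem}\label{almost}
Hypothesis \textnormal{(ii)} of Lemma \ref{crit} holds for all sufficiently large $K$.
\end{lem}
\begin{proof}
\emph{Step 1: charts.} Fix a small $\e>0$. For each point of $N$, choose an adapted chart centered at its image, with its own sheet labelled $\{y_0=0\}$. The crossings are orthogonal, so after a linear change of coordinates and shrinking we may assume that $g$ is $\e$-close to the Euclidean metric. Take the chart to be $\{|y_j|,|z|<3\rho_\alpha\}$. Let $V_\alpha^i\subset N$ be the part of the sheet $\{y_0=0\}$ on which all of $|y_j|,|z|$ are less than $i\rho_\alpha$. Choose finitely many charts such that the $V_\alpha^1$ cover $N$, and a subordinate partition of unity $\chi_\alpha$.

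Let $(\ga,\iota')$ be a minimal pair near $(g,\iota)$. We pass to the corresponding charts adapted to $\iota'$, as in Section \ref{weights}, and drop the primes on the coordinates. Then $(y_1,\dots,y_k,z)$ are coordinates on $V_\alpha^3$, where $k$ depends on $\alpha$. Write
\[
\vol_\ga=\mu\,dy_1\wedge\dots\wedge dy_k\wedge dz,
\]
where $dy_j$ and $dz$ denote the volume forms of the factors. The functions $\mu$, $1/\mu$ and $\chi_\alpha$ are uniformly Lipschitz. All constants below, including the small tube radius $s_0$, are independent of the pair.

\emph{Step 2: local forms.} For $s>0$ put $t_j=s/|y_j|\in(0,\infty]$. With $h$ from Lemma \ref{profile}, define a smooth map $R_\alpha:V_\alpha^3\times(0,s_0)\to V_\alpha^3$ by
\[
R_\alpha(y_1,\dots,y_k,z,s)=\big(h(t_1)y_1,\dots,h(t_k)y_k,z\big).
\]
Put $\tau_\alpha=\max_j\min\{t_j,1\}$. If $k=0$, then $R_\alpha(x,s)=x$ and $\tau_\alpha=0$, and $h$ is not needed. Since $1-h(t)\le C\min\{t,1\}^2$,
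\begin{equation}\label{move}
|R_\alpha(x,s)-x|\le Cs\tau_\alpha.
\end{equation}
In polar coordinates, the pullback of $dy_j$ is
\begin{equation}\label{polar}
R_\alpha^*dy_j=h_1(t_j)\,dy_j+h_2(t_j)\,ds\wedge\omega_j,
\end{equation}
where $\omega_j$ is the contraction of $dy_j$ with $y_j/|y_j|$.

On the Fermi tube of radius $s_0$ over $V_\alpha^3$ define
\[
\phi_\alpha=\big(R_\alpha\circ(\pi,s)\big)^*(\chi_\alpha\vol_\ga).
\]
Since $h$ is even, this form is smooth off $Z'$. It is closed there, being the pullback of a form of top degree. By (\ref{move}), it vanishes unless $\pi\in V_\alpha^2$. By (\ref{polar}), it vanishes unless $t_j<t_0$ for all $j\ge1$.

\emph{Step 3: different sheets do not interact.} We claim that if $\phi_\alpha(p)\ne0$ and $s=s(p)>0$, then $\pi(p)$ is the unique point of $N$ whose image is nearest to $p$. In particular $s=\dist_\ga(p,X')$.

For $j\ge1$, the normal geodesic from $\pi(p)$ to $p$ moves in the $y_j$ direction with speed at most $C\e$, where $C$ is dimensional. So
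\[
|y_j(p)|\ge|y_j(\pi(p))|-C\e s\ge(t_0^{-1}-C\e)s.
\]
A curve in the chart from $p$ to the sheet $\{y_j=0\}$ thus has length at least $(1-C\e)(t_0^{-1}-C\e)s$. This exceeds $s$ when $\e$ is small. A curve from $p$ that leaves the chart is longer than $s_0$, if $s_0$ is small. So every nearest point lies on $\{y_0=0\}$, and it is $\pi(p)$ by injectivity of the Fermi map. This proves the claim.

Fix a neighborhood $U$ of $X$ contained in $\{\dist_\ga(\cdot,X')<s_0/2\}$ for all nearby pairs. By the claim, the points of $U$ where $\phi_\alpha\ne0$ lie in a compact subset of its tube. Hence $\phi_\alpha$ extends by zero to a smooth closed form on $U\setminus Z'$. Put
\[
\phi=\sum_\alpha\phi_\alpha.
\]
At any point, all non-zero terms have the same $x=\pi(p)$ and the same $s$. In particular $\iota'^*\phi=\sum_\alpha\chi_\alpha\vol_\ga=\vol_\ga$ away from the multiple points.

\emph{Step 4: the norm of $\phi$.} By (\ref{polar}), $R_\alpha$ pulls the coordinate volume form back to $u\,dy_1\wedge\dots\wedge dy_k\wedge dz+ds\wedge\beta$, where, in the Euclidean norm,
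\[
u=\prod_jh_1(t_j),\qquad|\beta|^2=\sum_jh_2(t_j)^2\prod_{i\ne j}h_1(t_i)^2.
\]
Lemma \ref{profile} gives
\[
u^2+\kappa|\beta|^2\le\prod_j\big(h_1(t_j)^2+\kappa h_2(t_j)^2\big)\le(1-a_0\tau_\alpha^2)^2.
\]
Moreover
\[
\phi_\alpha=\frac{(\chi_\alpha\mu)(R_\alpha(x,s))}{\mu(x)}\big(u\,\pi^*\vol_\ga+ds\wedge\pi^*(\mu\beta)\big),
\]
and $|\mu\beta|_\ga^2\le(1+C\e)|\beta|^2$. Take $\e$, and then $s_0$, so small that $(1+C\e)(1+Cs_0)\le\kappa$. Lemma \ref{fermi}(1) and (\ref{move}) now give
\begin{equation}\label{each}
|\phi_\alpha|_\ga\le\big(\chi_\alpha(x)+Cs\tau_\alpha\big)(1+Cs^2)(1-a_0\tau_\alpha^2).
\end{equation}

Let $r(x)$ be the minimum of $1$ and the distance in $N$ from $x$ to $\iota'^{-1}(Z')$, and put $\tau=\min\{s/r,1\}$. On $V_\alpha^2$ the function $r$ is comparable to $\min\{1,|y_1|,\dots,|y_k|\}$. So $\tau_\alpha\le C\tau$ and $\tau\le C(\tau_\alpha+s)$ there. Summing (\ref{each}) over the $\alpha$ with $x\in V_\alpha^2$ and using Young's inequality, we find
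\begin{equation}\label{total}
|\phi|_\ga\le1+Cs^2+Cs\tau-a\tau^2\le1+C_2s^2-a_2\tau^2
\end{equation}
wherever $\phi\neq0$, with uniform constants $C_2,a_2>0$.

If $\dist(p,Z')\le r_1$, then $s$ and $r(x)$ are at most $Cr_1$, so $\tau\ge s/(Cr_1)$. For a small fixed $r_1$, (\ref{total}) therefore gives
\begin{equation}\label{two}
|\phi|_\ga\le1\ \text{ where }\dist(\cdot,Z')\le r_1,\qquad|\phi|_\ga\le1+C\dist(\cdot,X')^2.
\end{equation}

\emph{Step 5: extension.} The form $\phi$ is bounded, and it is closed off $Z'$, which has codimension $2c\ge4$ if it is non-empty. Cutting off near $Z'$ shows that $\phi$ is a closed flat form on $U$. Its value on $\iota'_\#N$ is $\int_N\vol_\ga$.

Now apply Lemma \ref{ext}. The extension $\mathcal E(\phi)$ is uniformly bounded, and it agrees with $\phi$ on a neighborhood of $X'$ of uniform size. So it satisfies (\ref{two}) on all of $M$, after decreasing $r_1$ and increasing $C$. By (\ref{wlow}), $|\mathcal E(\phi)|_\ga\le1+Kw_{\iota'}$ for all $K\ge C/a(r_1)$.
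\end{proof}

\subsection{Proof of Theorem \ref{notdense}}
The second variation of $\iota$ in $g_K$ is
\begin{equation}\label{second}
Q_K(v)=Q_0(v)+K\int_N\nabla^2w_\iota(v,v),
\end{equation}
where $Q_0(v)\ge\int_N(|\nabla^\perp v|^2-C|v|^2)$ is the second variation in $g$. The Hessian of $w_\iota$ is non-negative along $X$. By (\ref{wlow}), it is positive definite on the normal bundle off $Z$, hence almost everywhere on $N$.

Suppose $Q_K(v_K)\le0$ and $\no{v_K}_{L^2}=1$ for a sequence $K\to\infty$. Then $v_K$ is bounded in $W^{1,2}$, so a subsequence converges in $L^2$ to a field $v$ of norm $1$. This field satisfies $\int_N\nabla^2w_\iota(v,v)=0$, which is impossible. So hypothesis (i) of Lemma \ref{crit} holds for large $K$. Hypothesis (ii) holds by Lemma \ref{almost}, and Lemma \ref{crit} gives the required open set.\qed

\subsection{Proof of Corollary \ref{sharp}}
The classes represented by immersions form a subgroup of $H_d(M,\Z)$, by disjoint union and reversal of orientation. Thom proved that on a closed orientable manifold every class has a non-zero multiple represented by an embedded oriented submanifold \cite[Theorem II.29]{RT}. As $H_d(M,\Z)$ is finitely generated, the subgroup has finite index. He also proved that every class is so represented if $c=2$ or $d\le6$ (\cite[Theorem II.27 and footnote 9]{RT}; see also \cite{BHK}).

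Theorem \ref{dense} gives density for $k+\alpha<2$. Theorem \ref{notdense} excludes it for $k+\alpha\ge2$, since the $C^{1,1}$ and $C^2$ topologies agree on smooth metrics.\qed

\section{Proof of Theorem \ref{classical}}
Let $\iota$ be the inclusion of $N$, and let $\phi_0$ calibrate $N$. Then $[N]$ is non-torsion, $(g,\iota)$ is a minimal pair, and $Q_0\ge0$. We show that Lemma \ref{crit} applies for \emph{every} $K>0$. This suffices, because $g_K\to g$ smoothly as $K\to0$ and multiples of a calibrated cycle are calibrated. Hypothesis (i) follows from (\ref{second}) and (\ref{wlow}).

For (ii), let $(\ga,\iota')$ be a minimal pair near $(g,\iota)$. The Fermi maps of the two pairs are $C^1$-close. So there is a diffeomorphism of $M$, $C^1$-close to the identity, that identifies their Fermi coordinates on a fixed thin tube $U$ around $N$. Pull $\ga$ back by it. Then $\ga\to g$ uniformly, and the two metrics have the same $\pi$ and $s$ on $U$.

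Let $U'$ and $\mathcal E$ be given by Lemma \ref{ext}. For $t\in(0,1)$ define
\[
\phi=(1-t)\phi_0+t\,\mathcal E(\pi^*\vol_g)+\mathcal E(\pi^*\vol_\ga-\pi^*\vol_g).
\]
This is a closed flat form with $\phi(N)=\int_N\vol_\ga$. At almost every point of $U'$, Lemma \ref{fermi}(2) gives, for every $g$-unit simple $d$-vector $\xi$,
\begin{align*}
\phi(\xi)&\le|\xi|_\ga-tD_g(\xi)+D_g(\xi)-D_\ga(\xi)\\
&\le|\xi|_\ga-(ta-o(1))E(\xi)+Cts^2.
\end{align*}
Outside $U'$ the distance to $N$ is bounded below, and Lemma \ref{ext} gives $\phi(\xi)\le|\xi|_\ga+Ct+o(1)$.

Thus, for fixed $t$ and all pairs sufficiently near $(g,\iota)$, we have $\cms_\ga\phi\le1+Ct\dist(\cdot,N)^2$, with $C$ independent of $t$. Undo the diffeomorphism and use (\ref{wlow}) to obtain $\cms_\ga\phi\le1+Ctw_{\iota'}$. Choosing $t\le K/C$ proves (ii).\qed

\end{document}
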